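\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\fd}{\mathfrak d}

\title[Stability for the von Neumann--Richtmyer system]{Stability of Shock Profiles and Riemann Solutions of the von Neumann--Richtmyer System with Large Initial Perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the weak shock profiles found by von Neumann and Richtmyer in 1950, for the full equations of gas dynamics with quadratic artificial viscosity, are time-asymptotically stable under large initial perturbations. More generally, we prove the stability of every vacuum-free Riemann solution whose shocks are weak in terms of the size of the data. The rarefaction waves and the contact discontinuity may have any strength. The velocity and the total pressure converge uniformly, while the entropy retains a stationary residue. The viscosity is degenerate and there is no heat conduction, so no derivative of the density or of the temperature is controlled. The proof combines a Lipschitz bound for the total pressure, uniform in time, with a weighted relative entropy estimate that is split both in time and in space.
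\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The model}
This paper concerns the equations of one-dimensional gas dynamics with the artificial viscosity of von Neumann and Richtmyer \cite{VNR}. In the mass coordinate they read
\begin{equation}\label{vnr}
\begin{cases}
v_t-u_x=0,\\
u_t+P_x=0,\\
e_t+Pu_x=0,
\end{cases}
\qquad P=p+q,\quad p=\frac{(\gamma-1)e}{v},\quad q=-\ell^2\,\frac{|u_x|u_x}{v},
\end{equation}
for $t\ge0$ and $x\in\R$. Here $v>0$ is the specific volume, $u$ the velocity, $e>0$ the internal energy and $\gamma>1$ the adiabatic exponent. We call $P$ the total pressure. In computations the length $\ell$ is a multiple of the mesh size. After rescaling $(t,x)$ we take $\ell=1$. We write $z=(v,u,e)$, and $S=\log e+(\gamma-1)\log v$ for the entropy. We prescribe
\begin{equation}\label{data}
z(0,x)=z_0(x),
\end{equation}
where $z_0$ has constant far-field states $z_\pm$ at $\pm\infty$.

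The expected large time behavior is given by the Euler system, which is \eqref{vnr} with $q=0$. Let $z^r(x/t)$ be its Riemann solution with the step data $z^r_0(x)=z_\pm$ for $\pm x>0$. We assume throughout that $z^r$ contains no vacuum. Then a 1-wave joins $z_-$ to a state $z_*^-$, a contact discontinuity at $x=0$ joins $z_*^-$ to a state $z_*^+$ with the same velocity and pressure, and a 3-wave joins $z_*^+$ to $z_+$. The 1-wave and the 3-wave are shocks or rarefaction waves, and we regard a wave of zero strength as a rarefaction. The symmetry $(x,u)\mapsto(-x,-u)$ exchanges the two families, so we only describe the 3-wave.

Suppose that the 3-wave is a shock, of strength $\delta=v_+-v_*^+>0$. By the Rankine--Hugoniot conditions its speed $s>0$ satisfies
\begin{equation}\label{speed}
s^2\Big(v_+-\frac{\gamma+1}{2}\delta\Big)=\gamma p_+ .
\end{equation}
The corresponding traveling wave $(V,U,E)(x-st)$ of \eqref{vnr} is explicit \cite{VNR}. With $\omega=\sqrt{(\gamma+1)/2}$ and $\xi_0=\pi/(2\omega)$, it is constant for $\xi\le-\xi_0$ and for $\xi\ge\xi_0$, and for $|\xi|\le\xi_0$ it is given by
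\begin{equation}\label{profile}
\begin{aligned}
V(\xi)&=v_+-\frac\delta2+\frac\delta2\sin\omega\xi, & U&=u_++s(v_+-V),\\
\Pi&=p_++s^2(v_+-V), & E&=e_++\frac12(p_++\Pi)(v_+-V).
\end{aligned}
\end{equation}
The function $\Pi$ is the total pressure of the wave. The width of the layer does not depend on $\delta$, which is the purpose of the quadratic law for $q$.

\subsection{The main results}
A \emph{strong solution} on $[0,T]$ is a triple $z$ such that $v$, $1/v$, $e$, $1/e$, $v_t$, $e_t$, $u$, $u_t$, $u_x$ and $P_x$ belong to $L^\infty((0,T)\times\R)$ and \eqref{vnr} holds almost everywhere. It is global if this holds for every $T$.

We define the asymptotic state $\tilde z$ and its total pressure $\tilde P$ for $x>0$ by
\begin{equation}\label{ansatz}
(\tilde z,\tilde P)(t,x)=
\begin{cases}
(V,U,E,\Pi)\big(x-2-st-X(t)\big)&\text{if the 3-wave is a shock},\\[1mm]
(z^r,p^r)\big(x/(1+t)\big)&\text{if it is a rarefaction},
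\end{cases}
\end{equation}
where $X$ is a shift to be determined. For $x<0$ we use the mirror image of this definition, with its own shift. The pressure and the entropy of $\tilde z$ are denoted by $\tilde p$ and $\tilde S$.

\begin{theorem}\label{main}
Let $\gamma>1$ and $M\ge1$ be arbitrary. There are constants $\delta_0>0$ and $C_*\ge1$, depending only on $\gamma$ and $M$, with the following property. Suppose that every shock in $z^r$ has strength at most $\delta_0$, and that
\begin{equation}\label{states}
v,\ 1/v,\ e,\ 1/e,\ |u|\le M\quad\text{at the four states }z_\pm,\ z_*^\pm .
\end{equation}
Suppose that $u_0$ is Lipschitz and that, with $P_0=\big((\gamma-1)e_0-|u_0'|u_0'\big)/v_0$,
\begin{equation}\label{size}
M^{-1}\le v_0,\ e_0\le M,\qquad \|z_0-z_0^r\|_{L^2}\le M,\qquad \|P_0\|_{L^\infty}+\|P_0'\|_{L^\infty}\le M .
\end{equation}
Then the Cauchy problem \eqref{vnr}, \eqref{data} has a unique global strong solution, and
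\begin{equation}\label{bounds}
v\ge C_*^{-1},\qquad |u|+p+|P|+|P_x|\le C_*\qquad\text{on }[0,\infty)\times\R .
\end{equation}
Each shock has a shift $X\in C^1([0,\infty))$ with $X(0)=0$, $\dot X\in L^2(0,\infty)$ and $\dot X(t)\to0$, such that
\begin{equation}\label{conv1}
\lim_{t\to\infty}\sup_{x\in\R}\big|(u-\tilde u,\ P-\tilde P)(t,x)\big|=0 .
\end{equation}
Moreover, there is a function $\sigma_\infty\in L^2(\R)$ such that, for every $2<\nu<\infty$,
\begin{equation}\label{conv2}
\lim_{t\to\infty}\Big(\|(p-\tilde p)(t)\|_{L^\nu}+\|(S-\tilde S)(t)-\sigma_\infty\|_{L^\nu}\Big)=0 .
\end{equation}
\end{theorem}

\begin{remark}
The theorem covers a single shock, two shocks, a shock and a rarefaction, and two rarefactions, each with a contact discontinuity of any strength. When there is no shock, no smallness is assumed at all. The regularity required in \eqref{size} holds if $v_0,e_0\in W^{1,\infty}$ and $u_0\in W^{2,\infty}$, but it also allows a discontinuous density. The threshold $\delta_0$ depends on $M$, and we do not treat strong shocks.
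\end{remark}

\begin{remark}
The residue $\sigma_\infty$ cannot be omitted, because all data with constant $u_0$ and $p_0$ are stationary. In computations, permanent entropy errors of this kind are known as wall heating \cite{Noh}. By \eqref{conv2}, $v-e^{\sigma_\infty/\gamma}\tilde v\to0$ in measure on $\R$, so the theorem determines the limit of every unknown.
\end{remark}

\subsection{Former related results and main ideas}
System \eqref{vnr} underlies the shock-capturing method in Lagrangian hydrodynamics; see \cite{ML} for its history. Von Neumann and Richtmyer \cite{VNR} examined its stability by linearizing and freezing the coefficients. We know of no earlier nonlinear stability theorem for the profiles \eqref{profile}, even for small perturbations. For scalar equations with nonlinear viscosity, rarefaction waves were studied by Matsumura and Nishihara \cite{MN94} and shock waves by Yoshida \cite{Y}. For barotropic power-law fluids on the torus, Bresch, Burtea and Szlenk \cite{BBS} obtained global solutions, with bounds that grow in time, from a maximum principle for the stress. Weak solutions on unbounded domains are considered in \cite{LYZ}.

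Much more is known for linear viscosity. The energy method for weak shocks goes back to Matsumura and Nishihara \cite{MN85} and Goodman \cite{G}. Kang and Vasseur \cite{KV} established $a$-contraction with shifts for the barotropic Navier--Stokes system, and Kang, Vasseur and Wang \cite{KVW1,KVW2} used it to prove the stability of composite waves under small perturbations. Guo, Li, Wu and Xu \cite{GLWX} treated a rarefaction and a shock in a gas without heat conduction, also in a perturbative setting. For large perturbations of the barotropic system, Zhang and Zhao \cite{ZZ} considered weak shocks with constant viscosity, and Mei and Yuan \cite{MY} shocks of any strength with density-dependent viscosity. These two works control the gradient of $v$ through an effective velocity. That structure requires a stress linear in $u_x$ and is not available for \eqref{vnr}.

Our proof has two parts. The first rests on the equation for the total pressure,
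\begin{equation}\label{Peq}
P_t=\frac{2|u_x|}{v}\Big(P_{xx}-\frac\gamma2\,\mathrm{sgn}(u_x)\,P\Big).
\end{equation}
The rough, degenerate coefficient multiplies the whole right-hand side. Kruzhkov's two-point argument \cite{K} therefore gives $|P_x|\le C\sup|P|$ with a constant that does not depend on time. On the other hand, a bound on the relative entropy prevents $P$ from being large on a whole interval of fixed length. The two facts together bound $P$ and $P_x$ for all time.

The second part is the bound on the relative entropy, with a weight and a shift as in \cite{KV,KVW1}. We use the splitting into good and bad times of Zhang and Zhao \cite{ZZ}. At a bad time the velocity perturbation is large somewhere in the shock layer, and the dissipation then exceeds all the terms that carry the shock strength. At a good time the perturbations of $v$ and $e$ may still be large, and we have no uniform upper bound for these unknowns. We therefore split the layer as well. Where $v$ and $e$ are close to the profile, the nonlinear viscosity keeps a definite fraction $4/5$ of a quadratic dissipation, while any fraction above $1/2$ would suffice. On the rest of the layer, the term produced by the weight absorbs everything, including the oscillation of $u$ that the dissipation fails to see.

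\subsection{Outline of this paper and notations}
Section 2 collects the properties of the waves and some inequalities, and defines the weight and the shifts. Section 3 contains the local theory and the a priori estimates. Theorem \ref{main} is proved in Section 4.

\smallskip
\noindent\textit{Notations.} We put
\[
g(y)=|y|y,\qquad G=g^{-1},\qquad \Phi(y)=y-1-\log y,\qquad w=-u_x,\qquad\kappa=-\tilde u_x,\qquad\tilde q=\tilde P-\tilde p .
\]
Thus $q=g(w)/v$. The \emph{layer} of a 3-shock is the interval $|x-2-st-X(t)|<\xi_0$, and $\cL(t)$ is the union of the layers of all shocks. The letters $c$ and $C$ denote positive constants that depend only on $\gamma$ and $M$, unless stated otherwise. The Lebesgue measure of a set $B$ is $|B|$.

\section{Preliminaries}

\subsection{Properties of the waves}
Let $\lambda_+=\sqrt{\gamma p_+/v_+}$ be the sound speed at $z_+$.

\begin{lemma}\label{waves}
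Assume \eqref{states}.

{\rm(i)} If the 3-wave is a sufficiently weak shock, then $(V,U,E)(x-st)$ solves \eqref{vnr} with total pressure $\Pi$. We have $s=\lambda_++O(\delta)$ and $(V,U,E)=z_++O(\delta)$. In the layer,
\begin{equation}\label{kappa}
\kappa=\frac{m\omega}{2}\cos\omega\xi,\qquad m:=\int_{-\xi_0}^{\xi_0}\kappa\,d\xi=s\delta,\qquad\tilde q=\frac{\kappa^2}{V}.
\end{equation}

{\rm(ii)} If the 3-wave is a rarefaction, then $\tilde z$ is a Lipschitz solution of the Euler system in $x>0$ with constant entropy, and
\[
\tilde u_x\ge0,\qquad|\tilde z_t|+|\tilde z_x|\le\frac{C}{1+t},\qquad\int_0^\infty\tilde u_x^3\,dx\le\frac{C}{(1+t)^2}.
\]
\end{lemma}

\begin{proof}
From \eqref{profile} we get $U'=-sV'$, $\Pi'=sU'$ and $sE'=\Pi U'$. By \eqref{speed},
\[
\Pi V-(\gamma-1)E=s^2\omega^2(v_+-V)(V-v_*^+)=(U')^2 .
\]
This proves (i). Part (ii) follows from self-similarity, since the fan has length at most $C(1+t)$.
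\end{proof}

\subsection{Useful inequalities}
The first inequality is that of \cite[Lemma 2.9]{KV}, namely $\int_0^1|f-\int_0^1f|^2dy\le\frac12\int_0^1y(1-y)|f'|^2dy$, written in the variable $\xi$ defined by $y=(1+\sin\omega\xi)/2$.

\begin{lemma}\label{poincare}
If $f$ is Lipschitz on $[-\xi_0,\xi_0]$ and $\bar f=m^{-1}\int\kappa f\,d\xi$, then
\[
(\gamma+1)\int\kappa|f-\bar f|^2d\xi\le\int\kappa|f'|^2d\xi .
\]
\end{lemma}

The next lemma quantifies the monotonicity of $g$. As far as we recall, an inequality of this type was paired with Lemma \ref{poincare} by Yechi Liu for the scalar equation with $p$-Laplacian viscosity.

\begin{lemma}\label{mono}
For real $w$ and $\kappa$, let $d=(g(w)-g(\kappa))(w-\kappa)$. Then
\[
|g(w)-g(\kappa)|\le(|w|+|\kappa|)|w-\kappa|,\qquad d\ge\frac12(|w|+|\kappa|)(w-\kappa)^2,\qquad d\ge\frac45|\kappa|(w-\kappa)^2 .
\]
\end{lemma}

\begin{proof}
If $w\kappa\ge0$, then $g(w)-g(\kappa)=(|w|+|\kappa|)(w-\kappa)$. Otherwise $|g(w)-g(\kappa)|=w^2+\kappa^2$ and $|w-\kappa|=|w|+|\kappa|$. It remains to note that $w^2-\frac45|w\kappa|+\frac15\kappa^2\ge0$.
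\end{proof}

We also need a comparison principle on lattices.

\begin{lemma}\label{comparison}
Let $F_i\in C^1([0,T])$ be a countable family of functions, uniformly bounded above, with $F_i(0)\le0$. Suppose that
\[
F_i'\le\sum_jc_{ij}(t)(F_j-F_i)\quad\text{whenever }F_i>0,
\]
where the sums are finite, $c_{ij}\ge0$ and $\sum_jc_{ij}\le K$. Then $F_i\le0$ on $[0,T]$ for all $i$.
\end{lemma}

\begin{proof}
The bounded function $f=\sup_i(F_i)_+$ satisfies $f(t)\le K\int_0^tf$. Apply Gronwall's lemma.
\end{proof}

\subsection{Construction of the weight function}
Let $k\ge1$. If the 3-wave is a shock, we set $a=1+ks(\tilde v-v_*^+)$ for $x>0$. We shall have $ks\delta\le1$, so that
\begin{equation}\label{weight}
1\le a\le2,\qquad a_x=k\kappa,\qquad a_t=-(s+\dot X)k\kappa .
\end{equation}
If the 3-wave is a rarefaction, we set $a=1$ for $x>0$. The definition for $x<0$ is symmetric.

\subsection{Construction of the shifts}
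Let $\varepsilon\in(0,1)$ and $\mu=(\gamma+1)/v_+$. Given a strong solution, we define the shift of a 3-shock by
\begin{equation}\label{shift}
\dot X=\frac\mu2\max\{-\varepsilon,\min\{\bar\psi,\varepsilon\}\},\qquad\bar\psi=\frac1m\int_{-\xi_0}^{\xi_0}\kappa(\xi)\big(u(t,\xi+2+st+X)-U(\xi)\big)d\xi,
\end{equation}
with $X(0)=0$. The right-hand side is bounded and Lipschitz in $(t,X)$, so $X$ is well defined and of class $C^1$. We shall have $\mu\varepsilon\le s$, and then $|\dot X|\le s/2$. Since $\xi_0<2$, the layer stays in $x>0$. In particular $\tilde u$, $\tilde P$ and $a$ are Lipschitz on the whole of $[0,\infty)\times\R$.

\section{Local existence and a priori estimates}

\subsection{Local existence}
For $A\ge2M$ let
\[
\Omega_A(y)=2\gamma Ay(2-\gamma y),\qquad0\le y\le1/\gamma .
\]
Then $2\gamma Ay\le\Omega_A(y)\le4\gamma Ay$, $\Omega_A(1/\gamma)=2A$ and $\Omega_A''=-4\gamma^2A$. We seek solutions in the set $Z(0,T;A)$ of strong solutions on $[0,T]$ for which $P$ is continuous and, at every time,
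\begin{equation}\label{class}
\begin{gathered}
S\ge-\gamma\log M,\qquad p\le\gamma A,\qquad-M\le P\le A,\\
|P(t,x)-P(t,x')|\le\Omega_A(|x-x'|)\quad\text{for }|x-x'|\le1/\gamma .
\end{gathered}
\end{equation}
Since $v^\gamma=(\gamma-1)\exp(S)/p$, these conditions imply
\begin{equation}\label{class2}
v\ge\underline v:=\Big(\frac{\gamma-1}{\gamma AM^\gamma}\Big)^{1/\gamma},\qquad|q|\le(\gamma+1)A,\qquad|P_x|\le4\gamma A .
\end{equation}
By continuity in time, the relation $w=G(Pv-(\gamma-1)e)$ holds for every $t$ and almost every $x$.

\begin{proposition}\label{local}
There are $t_1>0$ and $K$, depending only on $\gamma$, $M$ and $A$, with the following property. Let $v_0$, $1/v_0$, $e_0$, $1/e_0\in L^\infty$ and $u_0\in W^{1,\infty}$. If $z_0$ satisfies \eqref{class} and $P_0\le A/2$, then \eqref{vnr}, \eqref{data} has a solution in $Z(0,t_1;A)$, and
\begin{equation}\label{holder}
|P(t,x)-P(t',x)|\le K|t-t'|^{1/2},\qquad|p_t|\le K .
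\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. A semi-discrete system.} Let $h=1/(\gamma n)$ with an integer $n\ge2$, let $x_j=jh$, and let $\Delta_h$ be the second difference quotient. Consider
\[
v_j'=-w_j,\qquad e_j'=P_jw_j,\qquad w_j'=\Delta_hP_j,\qquad P_j=\frac{(\gamma-1)e_j+g(w_j)}{v_j},\qquad j\in\mathbb Z .
\]
This is an ODE with a $C^1$ vector field on the open subset of $(\ell^\infty)^3$ where $\inf v_j>0$ and $\inf e_j>0$. We let $p_j(0)$ and $S_j(0)$ be the averages of $p_0$ and $S(0,\cdot)$ on $[x_j,x_{j+1})$, and we let $P_j(0)=P_0(x_j)$. This determines the initial values of $v_j$, $e_j$ and $w_j$.

Differentiating $v_jP_j$, we obtain the discrete form of \eqref{Peq},
\begin{equation}\label{Pj}
P_j'=D_j\Big(\Delta_hP_j+\frac\gamma2\,\mathrm{sgn}(w_j)P_j\Big),\qquad D_j=\frac{2|w_j|}{v_j}.
\end{equation}
Since $w_j=\sqrt{v_j}\,G(P_j-p_j)$, the pair $(p_j,S_j)$ solves the following system with $P=P_j$:
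\begin{equation}\label{particle}
p'=\frac{p+(\gamma-1)P}{\sqrt v}\,G(P-p),\qquad S'=\frac{(\gamma-1)|P-p|^{3/2}}{p\sqrt v},\qquad v^\gamma=\frac{(\gamma-1)\exp S}{p}.
\end{equation}

Consider a time interval on which $\sup_j|P_j|\le A$. By \eqref{particle}, $S_j$ is nondecreasing, and $p_j'<0$ whenever $p_j>\gamma A$. Hence $p_j\le\gamma A$, $v_j\ge\underline v$, and
\[
D_j\le D:=2\big((\gamma+1)A/\underline v\big)^{1/2},\qquad|(\sqrt{v_j})'|\le\tfrac12\big((\gamma+1)A\big)^{1/2}.
\]
Thus $v_j$, $1/v_j$, $e_j$, $1/e_j$ and $w_j$ are bounded on bounded time intervals, uniformly in $j$ and $h$. Lemma \ref{comparison}, applied to $F_j=\pm P_j-A/2-\gamma DAt/2$, gives $|P_j|\le A/2+\gamma DAt/2$. So the solution exists up to the time $t_1=1/(\gamma D)$, with $|P_j|\le A$. If $P_j<0$, then $w_j<0$ and $P_j'\ge D_j\Delta_hP_j$. The same lemma therefore gives $P_j\ge-M$.

\emph{Step 2. Equicontinuity.} For $0\le i-j\le n$ put $F_{ij}=\pm(P_i-P_j)-\Omega_A(x_i-x_j)$. Then $F_{ij}(0)\le0$, and $F_{ij}\le0$ at all times if $i-j=0$ or $i-j=n$. For $0<i-j<n$, let $\Delta_h^{(i)}$ and $\Delta_h^{(j)}$ act on the indicated index. Since $\Omega_A$ is quadratic, \eqref{Pj} gives
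\[
F_{ij}'\le D_i\Delta_h^{(i)}F_{ij}+D_j\Delta_h^{(j)}F_{ij}+(D_i+D_j)\Big(\Omega_A''+\frac{\gamma A}2\Big).
\]
The last bracket is negative, so $F_{ij}\le0$ by Lemma \ref{comparison}. In particular $|P_i-P_j|\le4\gamma A|x_i-x_j|$ for all $i$ and $j$. Now fix $i$, $t'$ and $\rho>0$, and apply the lemma for $t\ge t'$ to
\[
F_j=\pm\big(P_j(t)-P_i(t')\big)-2\gamma A\Big(\rho+\frac{(x_j-x_i)^2}{\rho}\Big)-\gamma AD\Big(\frac4\rho+\frac12\Big)(t-t').
\]
Taking $j=i$ and then $\rho=(t-t')^{1/2}$, we find $|P_i(t)-P_i(t')|\le K|t-t'|^{1/2}$.

\emph{Step 3. The limit $h\to0$.} Along a subsequence, the piecewise linear interpolants of $P_j$ converge locally uniformly to a function $P$. On compact subsets of $\{p>0\}$, the right-hand side of \eqref{particle} is continuous and satisfies a one-sided Lipschitz condition in $(p,S)$. Indeed, the only unbounded partial derivative is
\[
-\frac{p+(\gamma-1)P}{2\sqrt v\,|P-p|^{1/2}},
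\]
and it is negative near $p=P$. Hence \eqref{particle} has forward uniqueness. For almost every $x$, the initial values on the cell containing $x$ converge. By the Arzel\`a--Ascoli theorem and uniqueness, the values of $(p_j,S_j)$ on that cell converge uniformly in $t$ to the solution of \eqref{particle} driven by $P(\cdot,x)$.

It follows that $(v_j,e_j,w_j)$ converges boundedly and almost everywhere to a limit $(v,e,w)$ with
\[
v_t=-w,\qquad e_t=Pw,\qquad w_t=P_{xx},\qquad Pv=(\gamma-1)e+g(w),\qquad w(0)=-u_0'.
\]
Set $u=u_0-\int_0^tP_x\,d\tau$. Then $u_x=-w$, and $z$ is the required solution. The bound on $p_t$ follows from \eqref{particle}.
\end{proof}

Uniqueness will follow from Lemma \ref{identity} below.

\subsection{Relative entropy method}
We compare $z$ with $\tilde z$ through the quantities
\[
\psi=u-\tilde u,\qquad\varpi=P-\tilde P,\qquad r=\frac v{\tilde v},\qquad\theta=\frac e{\tilde e},\qquad\zeta=|r-1|+|\theta-1|,
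\]
and the relative entropy of Dafermos and DiPerna \cite{Da,Di},
\begin{equation}\label{eta}
\eta=\frac{\psi^2}2+\tilde e\big(\Phi(\theta)+(\gamma-1)\Phi(r)\big)=\frac{\psi^2}2+e-\tilde e+\tilde p(v-\tilde v)-\tilde e(S-\tilde S).
\end{equation}
Note that $p/\tilde p=\theta/r$ and $\psi_x=\kappa-w$. Since $\tilde z$ stays in a compact set of states,
\begin{equation}\label{coercive}
|\psi|+v+e+|\log v|+|\log e|\le C(1+\eta),\qquad\eta\ge c\min\{1,\zeta^2\}.
\end{equation}

For $\beta\in(0,1/50]$ we split the layers into a regular and an exceptional part,
\[
\cO(t)=\{x\in\cL(t):\zeta\le\beta\},\qquad\cF(t)=\cL(t)\setminus\cO(t).
\]
With $d$ as in Lemma \ref{mono}, we set $\fd=d$ on $\cO(t)$ and $\fd=|w|^3/(\theta v)$ elsewhere, and
\[
\cE(t)=\int_\R a\eta\,dx,\qquad\cD(t)=\int_\R\fd\,dx+\int_{\cL(t)}\kappa\eta\,dx .
\]

\begin{proposition}\label{apriori}
There are constants $N$, $A$, $\beta$, $k$, $\varepsilon$ and $\delta_0$, depending only on $\gamma$ and $M$, such that the following holds under the assumptions of Theorem \ref{main}. The data $z_0$ satisfy the hypotheses of Proposition \ref{local}, and every solution $z\in Z(0,T;A)$ of \eqref{vnr}, \eqref{data} satisfies
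\begin{equation}\label{mainest}
\sup_{[0,T]}\cE\le N,\qquad\int_0^T\cD\,dt\le C,\qquad\sup_{[0,T]\times\R}P\le\frac A2 .
\end{equation}
\end{proposition}

The proof occupies the rest of this section. We begin with an identity in which the reference state is arbitrary.

\begin{lemma}\label{identity}
Let $z$ be a strong solution. Let $\tilde z$ be either a strong solution, or a Lipschitz solution of the Euler system, in which case $\tilde q=0$. Then
\begin{equation}\label{id}
\eta_t+(\psi\varpi)_x=\kappa\tilde p\,\Xi+\cV,
\end{equation}
where
\[
\Xi=\Phi(\theta/r)+\gamma\Phi(r),\qquad\cV=\kappa(q-\tilde q)+\tilde qw-\frac{|w|^3}{\theta v}+\kappa\tilde q\big((\gamma-1)\Phi(r)-\log\theta\big).
\]
In the first case, on any set where $v^{\pm1}$, $e^{\pm1}$, $\tilde v^{\pm1}$, $\tilde e^{\pm1}$, $w$ and $\kappa$ are bounded, we have
\begin{equation}\label{visc}
\Big|\cV+\frac d{\theta v}\Big|\le C|\kappa|\big(\zeta\sqrt d+\kappa^2\zeta^2\big),\qquad|q-\tilde q|\le C\big(\sqrt d+\kappa^2\zeta\big),
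\end{equation}
with $C$ depending on those bounds. Strong solutions of \eqref{vnr}, \eqref{data} are unique.
\end{lemma}

\begin{proof}
We differentiate the second expression in \eqref{eta}, using $S_t=|w|^3/(ve)$ and $\tilde e_t+\tilde p\tilde v_t=\tilde e\tilde S_t$. This gives
\begin{equation}\label{id0}
\eta_t+(\psi\varpi)_x=-\psi(\tilde u_t+\tilde P_x)+\tilde p_t(v-\tilde v)-\tilde e_t(S-\tilde S)+\kappa\varpi+\tilde qw-\frac{|w|^3}{\theta v}.
\end{equation}
The first term on the right vanishes. Moreover $\tilde e\tilde S_t=\tilde q\kappa$, $\tilde e_t=\tilde e\tilde S_t+\tilde p\kappa$ and $\tilde p_t=\tilde p(\tilde S_t+\gamma\kappa/\tilde v)$. Hence
\begin{equation}\label{Lambda}
\begin{gathered}
\tilde p_t(v-\tilde v)-\tilde e_t(S-\tilde S)=\kappa\Lambda,\\
\Lambda:=\tilde p\big(\gamma\Phi(r)-\log(\theta/r)\big)+\tilde q\big((\gamma-1)\Phi(r)-\log\theta\big).
\end{gathered}
\end{equation}
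Since $\varpi=\tilde p(\theta/r-1)+q-\tilde q$, we obtain \eqref{id}.

If $\tilde q=g(\kappa)/\tilde v$, expanding $d$ shows that
\begin{align*}
\tilde v\,\cV=-\frac d{\theta r}&+\kappa\big(g(w)-g(\kappa)\big)\frac{\theta-1}{\theta r}+g(\kappa)(w-\kappa)\Big(1-\frac1{\theta r}\Big)\\
&+|\kappa|^3\Big(\frac{\theta-1}{\theta r}-\log\theta+(\gamma-1)\Phi(r)\Big).
\end{align*}
The last bracket is $O(\zeta^2)$, and $(|w|+|\kappa|)|w-\kappa|\le C\sqrt d$ by Lemma \ref{mono}. This proves \eqref{visc}.

For two strong solutions on $[0,T]$ we deduce that $\eta_t+(\psi\varpi)_x\le-cd+C\eta$ and $|\psi\varpi|\le cd+C\eta$, with constants depending on the solutions. Multiplying by $\exp(-|x|)$ and using Gronwall's lemma, we obtain uniqueness.
\end{proof}

From now on $\tilde z$ is again the state \eqref{ansatz}.

\begin{lemma}\label{weighted}
If $z\in Z(0,T;A)$ has data satisfying \eqref{size}, then $\cE$ is finite and absolutely continuous, and $\cE'=\int_\R\cR\,dx$. For $x>0$ the function $\cR$ is given, for a rarefaction and for a shock respectively, by
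\begin{align}
\cR&=-\tilde u_x(\tilde p\,\Xi+q)-\frac{|w|^3}{\theta v},\label{Rrare}\\
\cR&=a(\kappa\tilde p\,\Xi+\cV)-k\kappa(s\eta-\psi\varpi)-\dot X\kappa\Big(k\eta+a\psi-\frac as\Lambda\Big).\label{Rshock}
\end{align}
The formulas for $x<0$ are symmetric.
\end{lemma}

\begin{proof}
We claim that $(a\eta)_t+(a\psi\varpi)_x=\cR$. For a rarefaction this is \eqref{id}. For a shifted shock we have $\tilde u_t+\tilde P_x=\dot X\kappa$ in \eqref{id0}, and the right-hand side of the first line of \eqref{Lambda} is multiplied by $1+\dot X/s$. The claim then follows from \eqref{weight}. The contact discontinuity produces no term, because $a\psi\varpi$ is Lipschitz in $x$ across $x=0$.

For $t\le T$ and $|x|$ large, $\tilde z$ and $a$ are constant. There $\cR=-a|w|^3/(\theta v)$ and $|\psi\varpi|\le C_T(\eta+|w|^3)$. In the remaining region all terms are bounded. We test the identity with $\exp(-|x|/R)$ for large $R$ and use Gronwall's lemma. Letting $R\to\infty$, we find $\eta\in L^\infty(0,T;L^1)$ and $w\in L^3((0,T)\times\R)$. So $\cR$ and $\psi\varpi$ are integrable, and the identity can be integrated over $\R$.
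\end{proof}

For a rarefaction, the term $-\tilde u_x\tilde p\,\Xi$ has a good sign, as in \cite{NYZ}. The point of the next lemma is that its constant does not depend on $A$.

\begin{lemma}\label{rare}
If the 3-wave is a rarefaction and $P\ge-M$, then
\[
\int_0^\infty\cR\,dx\le-\frac12\int_0^\infty\fd\,dx+\frac{C_1}{(1+t)^2},\qquad C_1=C_1(\gamma,M).
\]
\end{lemma}

\begin{proof}
Put $B=-(\tilde p\,\Xi+q)$. By Lemma \ref{waves} it suffices to show that $\tilde u_xB\le\frac12\fd+C\tilde u_x^3$ at the points where $B>0$. At such points $B\le|q|$. We also have
\begin{equation}\label{dq}
\fd=\frac{(\gamma-1)\tilde e\,|q|^{3/2}}{p\sqrt v},
\end{equation}
and $B=-P+\tilde p+\tilde p\log(p/\tilde p)-\gamma\tilde p\,\Phi(r)$. Since $B>0$, $P\ge-M$ and $\Phi(r)\ge r/2-1$, it follows that
\[
B+|P|+v\le C(1+\log_+p).
\]
Let $K$ be a large constant. If $p>K$, then $|q|\ge p/2$, and hence
\[
\fd\ge c\,\frac{\sqrt p}{\sqrt{1+\log p}}\ge2\tilde u_xB .
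\]
If $p\le K$, then $v\le C$ and $\fd\ge c|q|^{3/2}$, so $\tilde u_x|q|\le\frac12\fd+C\tilde u_x^3$ by Young's inequality.
\end{proof}

We come to the main estimate.

\begin{lemma}\label{shock}
Let $N\ge1$ and $A\ge2M$. There are $\beta$, $k$, $\varepsilon$, $\delta_0$ and $c>0$, depending only on $\gamma$, $M$, $N$ and $A$, with the following property. If the 3-wave is a shock of strength $\delta\le\delta_0$ and $z\in Z(0,T;A)$, then at every time at which $\cE(t)\le N$,
\begin{equation}\label{shockest}
\int_0^\infty\cR\,dx\le-c\int_0^\infty(\fd+\kappa\eta)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
In this proof $c$ and $C$ may depend on $N$ and $A$, but not on $\beta$, $k$, $\varepsilon$ or $\delta$. The parameters are chosen in this order. First $\beta$ is small, and then $k\beta^4$ is large. Next $k\varepsilon$ is small. Finally $k^2\delta_0$ is small, also in terms of $\varepsilon$. All sets and integrals are restricted to $x>0$.

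By \eqref{class}, \eqref{class2} and \eqref{coercive}, we have $|\varpi|+|q|+\theta/r\le C$ and $\Xi+|\Lambda|+|w|\le C(1+\eta)$. Also $0\le\kappa\le C\delta$, $\tilde q\le C\kappa^2$ and $|\dot X|\le C\varepsilon$. Hence \eqref{Rshock} gives the rough bound
\begin{equation}\label{rough}
\cR\le-\frac{|w|^3}{\theta v}-k\kappa\big(s\eta-C|\psi|-C\varepsilon\eta\big)+C\kappa(1+\eta).
\end{equation}
We call the time $t$ \emph{good} if $|\psi(t,\cdot)|\le\varepsilon$ on the layer, and \emph{bad} otherwise.

\medskip
\noindent\textbf{1. Good time estimates.}
At a good time $\dot X=\mu\bar\psi/2$. On $\cF$ we have $\eta\ge c\beta^2$, and so \eqref{rough} yields
\begin{equation}\label{onF}
\cR\le-\fd-\frac{sk}2\kappa\eta\quad\text{on }\cF .
\end{equation}
Outside the layer $\cR\le-\fd$. On $\cO$ we measure the distance from an acoustic wave of the third family by $\alpha=(\alpha_1,\alpha_2)$, where
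\[
y=\frac\psi{\lambda_+v_+},\qquad\alpha_1=r-1+y,\qquad\alpha_2=\theta-1-(\gamma-1)y .
\]
There $|\alpha|\le C(\beta+\varepsilon)$, $\zeta\le C(|\alpha|+|\psi|)$, $\eta\le C(|\alpha|^2+\psi^2)$ and $\theta-r=\gamma y+\alpha_2-\alpha_1$. Put
\[
Q_1=\int\kappa\psi^2dx,\qquad Q_2=\int_\cO\kappa|\alpha|^2dx,\qquad Q_3=\int_\cF\kappa\eta\,dx,\qquad Q_4=\frac1{v_+}\int_\cO\fd\,dx .
\]
We estimate the terms of \eqref{Rshock} on $\cO$ in four groups. We use the relations $\lambda_+^2v_+^2=\gamma p_+v_+=\gamma(\gamma-1)e_+$.

\emph{The hyperbolic part of the weight term.} By Taylor's formula and Lemma \ref{waves},
\[
s\eta-\psi(p-\tilde p)=\lambda_+\Big(\frac{\psi^2}2+\frac{e_+}2\big((\theta-1)^2+(\gamma-1)(r-1)^2\big)\Big)-p_+\psi(\theta-r)+\mathrm{err},
\]
where $|\mathrm{err}|\le C\delta(\psi^2+|\alpha|^2)+C(|\psi|^3+|\alpha|^3)$. The quadratic form on the right equals $\frac12\lambda_+e_+\big((\gamma-1)\alpha_1^2+\alpha_2^2\big)$. So, for some $c_1=c_1(\gamma,M)>0$,
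\begin{equation}\label{t1}
-k\int_\cO\kappa\big(s\eta-\psi(p-\tilde p)\big)dx\le-c_1kQ_2+Ck(\delta+\varepsilon)Q_1 .
\end{equation}

\emph{The compression term.} In the same way,
\[
\tilde p\,\Xi=\frac{p_+}2\big((\theta-r)^2+\gamma(r-1)^2\big)+O\big((\delta+\zeta)\zeta^2\big)=\frac\mu2\psi^2+O\big(|\psi||\alpha|+|\alpha|^2+(\delta+\varepsilon)\psi^2\big).
\]
Since $a\le1+Ck\delta$, we get
\begin{equation}\label{t2}
\int_\cO a\kappa\tilde p\,\Xi\,dx\le\frac{11}{20}\mu Q_1+CQ_2 .
\end{equation}

\emph{The viscous terms.} On $\cO$ we have $|w|\le C$, so \eqref{visc} applies. Also $a/(\theta v)\ge19/(20v_+)$, because $\beta\le1/50$ and $\tilde v\le v_+$. Young's inequality and $\kappa\le C\delta$ give
\begin{equation}\label{t3}
\int_\cO\big(a\cV+k\kappa\psi(q-\tilde q)\big)dx\le-\frac9{10}Q_4+Ck^2\delta(Q_1+Q_2).
\end{equation}

\emph{The shift term.} On $\cO$ we have $-\Lambda/s=\psi+O(|\alpha|+\delta\zeta+\zeta^2)$. Therefore
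\[
k\eta+a\psi-\frac as\Lambda=2\psi+O\big(|\alpha|+k|\alpha|^2+k(\delta+\varepsilon)|\psi|\big).
\]
Moreover $m\bar\psi^2\le Q_1$, and
\[
-2\dot X\int_\cO\kappa\psi\,dx=-\mu m\bar\psi^2+2\dot X\int_\cF\kappa\psi\,dx\le-\mu m\bar\psi^2+C\varepsilon^2\beta^{-2}Q_3 .
\]
Hence
\begin{equation}\label{t4}
\begin{aligned}
-\dot X\int_\cO\kappa\Big(k\eta+a\psi-\frac as\Lambda\Big)dx\le{}&-\mu m\bar\psi^2+\Big(\frac\mu{100}+Ck(\delta+\varepsilon)\Big)Q_1\\
&+C(1+k\varepsilon)Q_2+C\varepsilon^2\beta^{-2}Q_3 .
\end{aligned}
\end{equation}

Adding \eqref{onF}--\eqref{t4}, we obtain with our choice of parameters
\begin{equation}\label{sum}
\int_0^\infty\cR\,dx\le-\int_{\R_+\setminus\cO}\fd\,dx+\frac35\mu Q_1-\mu m\bar\psi^2-\frac{c_1k}2Q_2-\frac{sk}4Q_3-\frac9{10}Q_4 .
\end{equation}

It remains to control $Q_1$. Regard $\psi$ as a function of $\xi\in[-\xi_0,\xi_0]$, and let $\|f\|^2=\int\kappa f^2d\xi$. Write $\psi=\psi_1+\psi_2$, where $\psi_2(\xi)=\int_0^\xi\psi_x1_\cF$. Then $\psi_1'=\psi_x1_\cO$, and Lemmas \ref{poincare} and \ref{mono} give
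\[
\mu\|\psi_1-\bar\psi_1\|^2\le\frac1{v_+}\int_\cO\kappa(w-\kappa)^2dx\le\frac54Q_4 .
\]
For $\psi_2$ we use the shape of the profile. By \eqref{kappa},
\[
\int_{|\xi|}^{\xi_0}\kappa=\frac m2\big(1-\sin\omega|\xi|\big)\le\frac m2\cos^2\omega\xi\le\frac{2\kappa(\xi)^2}m .
\]
On $\cF$ we have $|\psi_x|\le C(1+\eta)\le C\beta^{-2}\eta$. Minkowski's inequality therefore gives
\[
\|\psi_2\|\le\Big(\frac2m\Big)^{1/2}\int_\cF\kappa|\psi_x|\,d\xi\le C\beta^{-2}m^{-1/2}Q_3 .
\]
Since $Q_3\le m\omega N/2$, it follows that $\|\psi_2\|^2\le C\beta^{-4}Q_3$. Now $\|\psi-\bar\psi\|^2\le\frac{16}{15}\|\psi_1-\bar\psi_1\|^2+16\|\psi_2\|^2$, and so
\[
\mu Q_1=\mu m\bar\psi^2+\mu\|\psi-\bar\psi\|^2\le\mu m\bar\psi^2+\frac43Q_4+C\beta^{-4}Q_3 .
\]
We multiply this by $2/3$ and insert it in \eqref{sum}. As $k\beta^4$ is large,
\[
\int_0^\infty\cR\,dx\le-\int_{\R_+\setminus\cO}\fd\,dx-\frac\mu{15}Q_1-\frac{c_1k}2Q_2-\frac{sk}8Q_3-\frac1{90}Q_4 .
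\]
This proves \eqref{shockest}, because $\int_\cO\kappa\eta\,dx\le C(Q_1+Q_2)$.

\medskip
\noindent\textbf{2. Bad time estimates.}
Let $I=\int_0^\infty|w|^3/(\theta v)\,dx$. We have $\int\kappa(1+\eta)\,dx\le C\delta$, and $\fd\le C|w|^3/(\theta v)+C\kappa^3$ everywhere. Together with \eqref{rough}, this gives
\begin{equation}\label{bad}
\int_0^\infty\cR\,dx\le-I+Ck\delta,\qquad\int_0^\infty(\fd+\kappa\eta)\,dx\le C(I+\delta).
\end{equation}
Choose $x_0$ in the layer with $|\psi(t,x_0)|>\varepsilon$, and let $J=[x_0,x_0+8N/\varepsilon^2]$. Since $\int\psi^2dx\le2N$, the interval $J$ contains a point where $|\psi|\le\varepsilon/2$. By H\"older's inequality and \eqref{coercive},
\[
\frac\varepsilon2\le\int_J(\kappa+|w|)\,dx\le s\delta+I^{1/3}\Big(\int_J\sqrt{\theta v}\,dx\Big)^{2/3}\le s\delta+CI^{1/3}\varepsilon^{-4/3}.
\]
If $s\delta\le\varepsilon/4$, it follows that $I\ge c\varepsilon^7$. When $k\delta_0$ is small compared with $\varepsilon^7$, \eqref{bad} gives \eqref{shockest}.
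\end{proof}

\subsection{Uniform bounds for the total pressure}

\begin{lemma}\label{pressure}
For every $N\ge1$ there is $A_0=A_0(\gamma,M,N)$ such that, if $A\ge\max\{A_0,2M\}$, $z\in Z(0,T;A)$ and $\cE(t)\le N$, then $\sup_xP(t,x)\le A/2$.
\end{lemma}

\begin{proof}
Here $c$ and $C$ may depend on $N$, but not on $A$. Let $J$ be an interval of length $1/(16\gamma)$, and suppose that $P(t,\cdot)\ge B>0$ on $J$. For $y_1,y_2\ge0$ we have $G(y_1-y_2)\ge\sqrt{y_1}-2\sqrt{y_2}$. Hence
\[
-u_x=G\big(Pv-(\gamma-1)e\big)\ge\sqrt{Bv}-2\sqrt{(\gamma-1)e}\quad\text{on }J .
\]
Let $\chi\ge0$ be a translate of a fixed smooth function, supported in $J$, with $\int\chi=1$. By \eqref{coercive},
\[
\sqrt B\int\chi\sqrt v\,dx\le\int\chi'u\,dx+C\int\chi\sqrt e\,dx\le C .
\]
Jensen's inequality and \eqref{coercive} give $\int\chi\sqrt v\,dx\ge\exp\big(\frac12\int\chi\log v\,dx\big)\ge c$. Thus $B\le C$.

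So every interval of length $1/(16\gamma)$ contains a point where $P\le C$. Since $|P_x|\le4\gamma A$, we conclude that $P\le C+A/4$ everywhere. Take $A_0=4C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
By \eqref{states}, \eqref{size} and $a\le2$, we have $\cE(0)\le C_0$ with $C_0=C_0(\gamma,M)$. We first fix $N=C_0+2C_1+1$, where $C_1$ comes from Lemma \ref{rare}. We then fix $A=\max\{A_0,2M^2\}$, where $A_0$ comes from Lemma \ref{pressure}. With this $A$, the data satisfy \eqref{class} and $P_0\le A/2$. Finally we take $\beta$, $k$, $\varepsilon$ and $\delta_0$ from Lemma \ref{shock}.

We apply Lemma \ref{rare} or Lemma \ref{shock} on each half-line. As long as $\cE\le N$, we obtain
\[
\cE'+c\,\cD\le2C_1(1+t)^{-2},
\]
and hence $\cE\le N-1$. By continuity this holds on all of $[0,T]$. The first two bounds in \eqref{mainest} follow, and Lemma \ref{pressure} gives the third.
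\end{proof}

\section{The proof of Theorem \ref{main}}

We fix the constants as in Proposition \ref{apriori}. Proposition \ref{local} gives a solution in $Z(0,t_1;A)$. If a solution lies in $Z(0,T;A)$, then $P(T,\cdot)\le A/2$ by \eqref{mainest}. So Proposition \ref{local} applies again at time $T$ and extends it to $Z(0,T+t_1;A)$. Since $t_1$ does not depend on $T$, the solution is global. It is unique by Lemma \ref{identity}, and
\begin{equation}\label{global}
\sup_{t\ge0}\cE(t)\le N,\qquad\int_0^\infty\cD(t)\,dt\le C .
\end{equation}
The bounds for $v$, $p$, $P$ and $P_x$ in \eqref{bounds} follow from \eqref{class} and \eqref{class2}. On every unit interval we have $\int|u_x|\le C\int\sqrt v\le C$ and $\int\psi^2\le2N$, which bounds $u$.

We turn to the large time behavior. From now on the constants may also depend on the strengths of the shocks.

\smallskip
\emph{Step 1. The velocity and the shifts.} On $\cO$ we have $|\psi_x|^3\le2\fd$. Elsewhere $|\psi_x|^3\le4\theta v\,\fd+4|\kappa|^3$, and $\kappa^3\le C\kappa\eta$ on $\cF$. By \eqref{coercive}, \eqref{global} and Lemma \ref{waves}, the function
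\[
H(t)=\int_\R\frac{|\psi_x|^3}{(1+\eta)^2}\,dx
\]
belongs to $L^1(0,\infty)$. H\"older's inequality on intervals of length $R$ gives, for every $R>0$,
\[
\|\psi(t)\|_{L^\infty}\le(2N/R)^{1/2}+(R+N)^{2/3}H(t)^{1/3}.
\]
Since $\psi_t$ is bounded, $\|\psi(t)\|_{L^\infty}$ is Lipschitz in $t$. If it did not tend to zero, then $H$ would be bounded below on infinitely many disjoint intervals of equal length, which is impossible. Hence $\|\psi(t)\|_{L^\infty}\to0$. By \eqref{shift}, $\dot X\to0$ and $|\dot X|^2\le C\cD\in L^1(0,\infty)$.

\smallskip
\emph{Step 2. The total pressure.} We first claim that, for each $\rho\in(0,1)$,
\begin{equation}\label{measure}
\big|\{x:|q-\tilde q|(t,x)>\rho\}\big|\le\frac\rho2+C_\rho\cD(t).
\end{equation}
By \eqref{coercive} and \eqref{global}, there is $K$ such that $|\{v>K\}|\le\rho/4$ at all times. Outside $\cL(t)$ we have $\tilde q=0$, and \eqref{dq} shows that $\fd\ge c_\rho$ wherever $v\le K$ and $|q|>\rho$. In $\cL(t)$ we discard neighborhoods of the endpoints of total length $\rho/4$, so that $\kappa\ge c_\rho$ on what remains. There $|q-\tilde q|>\rho$ implies $\fd+\eta\ge c_\rho$. This holds on $\cF$ because $\eta\ge c\beta^2$, and on $\cO$ by \eqref{visc}. Now \eqref{measure} follows from Chebyshev's inequality.

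Since $p$ is bounded, we also have
\begin{equation}\label{pL2}
|p-\tilde p|^2\le C\eta .
\end{equation}

By \eqref{class2} and \eqref{holder}, $\varpi$ is bounded and uniformly continuous on $[0,\infty)\times\R$. Suppose that $|\varpi(t_n,x_n)|\ge4\rho$ with $t_n\to\infty$ and $\rho\in(0,1)$. Along a subsequence, $\varpi(t_n+\cdot,x_n+\cdot)$ converges locally uniformly. We have $\psi_t+\varpi_x=-(\tilde u_t+\tilde P_x)$, and both $\psi$ and the right-hand side tend to zero uniformly by Step 1. So the limit does not depend on $x$. Hence there is $\tau>0$ such that, for every $R$ and all large $n$,
\[
|\varpi|>2\rho\quad\text{on }[t_n,t_n+\tau]\times[x_n,x_n+R].
\]
By \eqref{pL2}, the set $\{|p-\tilde p|>\rho\}$ has measure at most $C\rho^{-2}$. Taking $R=C\rho^{-2}+1$, we see that $|\{|q-\tilde q|>\rho\}|\ge1$ for $t\in[t_n,t_n+\tau]$. By \eqref{measure}, $\cD$ is bounded below on these intervals, contrary to \eqref{global}. This proves \eqref{conv1}.

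\smallskip
\emph{Step 3. The pressure.} Suppose that $|\{|p-\tilde p|>4\rho\}|\ge\rho$ at times $t_n\to\infty$. The derivatives $p_t$ and $\tilde p_t$ are bounded, and $\varpi\to0$ uniformly. So there is $\tau>0$ such that, for large $n$, we have $|q-\tilde q|>\rho$ on the same sets throughout $[t_n,t_n+\tau]$. This again contradicts \eqref{measure} and \eqref{global}. Thus $p-\tilde p\to0$ in measure on $\R$. This difference is bounded in $L^2\cap L^\infty$ by \eqref{pL2}, so it tends to zero in $L^\nu$ for $2<\nu<\infty$.

\smallskip
\emph{Step 4. The entropy.} Let $\sigma=S-\tilde S$. Outside the layers $\sigma_t=\fd/\tilde e$. In the layer of a 3-shock,
\[
\sigma_t=\frac{|w|^3}{ve}-\Big(1+\frac{\dot X}s\Big)\frac{\kappa^3}{\tilde v\tilde e}.
\]
Hence $|\sigma_t|\le C(\fd+\kappa\eta)$ on $\cF$, and $|\sigma_t|\le C(\sqrt\fd+\kappa\zeta+\kappa|\dot X|)$ on $\cO$. By \eqref{global} and Step 1,
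\[
|\sigma_t|\le f_1+f_21_{\cL(t)},\qquad f_1\in L^1(\R_+\times\R),\quad f_2\in L^2(\R_+\times\R).
\]
The layers move with speed bounded away from zero, so each $x$ spends a uniformly bounded time in them. Therefore
\[
\int_t^\infty|\sigma_t(\tau,x)|\,d\tau\le\int_t^\infty f_1(\tau,x)\,d\tau+C\Big(\int_t^\infty f_2(\tau,x)^2\,d\tau\Big)^{1/2}.
\]
As $t\to\infty$, the first term tends to zero in $L^1(\R)$ and the second in $L^2(\R)$. So $\sigma(t)$ converges almost everywhere and in measure to a function $\sigma_\infty$.

Finally, $-C\le\sigma\le C\log(2+\eta)$ by \eqref{class} and \eqref{coercive}, and $|\sigma|\le C\zeta$ when $\zeta\le1/2$. Thus $|\sigma|^\nu\le C_\nu\eta$ for each $\nu\ge2$, and $\sigma(t)$ is bounded in $L^\nu$ for all $2\le\nu<\infty$. By Fatou's lemma, $\sigma_\infty$ belongs to the same spaces. Convergence in measure now implies convergence in $L^\nu$ for $2<\nu<\infty$. This proves \eqref{conv2} and completes the proof of Theorem \ref{main}. \qed

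\end{document}
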